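\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Pred}{\operatorname{Pred}}

\title{Punctually Categorical Structures and Bases for Punctual Standardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A structure is punctually categorical if any two of its primitive recursive copies on $\N$ are isomorphic by a map that is primitive recursive in both directions. For an expansion of $(\N,S)$ this means that its operations form a basis for punctual standardness, that is, they pin down the class of primitive recursive functions. We characterize punctual categoricity for all finitely generated structures and for all relational structures. A finitely generated structure is punctually categorical exactly when every sequence of elements whose atomic types can be decided primitive recursively is itself primitive recursive. This describes the finite bases, whose index set turns out to be $\Pi^0_3$-complete. It also confirms both conjectures of Bazhenov, Georgiev, Kaloci\'nski, Vatev and Wroc{\l}awski: Levitz's class is not a basis, and the second Grzegorczyk class is one. As a further application, a finitely generated group embeds in a punctually categorical finitely generated group if and only if its word problem is primitive recursive. A punctual relational structure is punctually categorical exactly when it is automorphically trivial, which was previously known for arity at most two.
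\end{abstract}

\maketitle

\section{Introduction}

An algorithm that works in an algebraic structure handles codes of elements, and a change of coding may change what it can achieve. If the structure is finitely generated, computability is not affected: one computable coding is translated into another by searching for a term that denotes the given element. This search is unbounded, and in general it cannot be avoided. Punctual structure theory \cite{KMN,BDKM} asks what remains when unbounded search is forbidden. Its notion of uniqueness is the following. Throughout, languages are finite and ``p.r.'' stands for ``primitive recursive''.

\begin{definition}[\cite{KMN}]
A structure is \emph{punctual} if its domain is $\N$ and its operations and relations are p.r. An isomorphism is \emph{punctual} if both it and its inverse are p.r. An infinite structure is \emph{punctually categorical} if it has a punctual presentation and any two such presentations are punctually isomorphic.
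\end{definition}

Already $(\N,S)$ fails to be punctually categorical, and this affects the notion of primitive recursion itself. Let $c$ be the isomorphism from $(\N,S)$ onto a copy $\A$ with domain $\N$. A function is \emph{p.r.\ on $\A$} if its image under $c$ is p.r. Bazhenov, Georgiev, Kaloci\'nski, Vatev and Wroc{\l}awski \cite{BGKVW} call a punctual copy $\A$ \emph{punctually standard} if these are exactly the usual p.r.\ functions. They show that this happens if and only if $c$ is punctual. Their central problem, also raised by Grabmayr, is to identify the operations that enforce standardness.

\begin{definition}[\cite{BGKVW}]
A set $\F$ of p.r.\ functions is a \emph{basis for punctual standardness} if every copy on which all members of $\F$ are p.r.\ is punctually standard.
\end{definition}

We always count $S$ among the members of $\F$, and we identify relations with their characteristic functions. A finite $\F$ is then a basis if and only if $(\N,\F)$ is punctually categorical.

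It is proved in \cite{BGKVW} that $\{S,+,\times,\le\}$ is not a basis. Neither is the class generated from $0$, $1$ and $x$ by sums, products and powers with a constant base. On the other hand, any finite set that generates the Kalm\'ar elementary functions by substitution is a basis. The boundary is left open, with one conjecture on each side of it. The first says that Levitz's class, which also allows powers with base $x$, is not a basis. The second says that the Grzegorczyk class $\mathcal E^2$ is a basis.

Outside arithmetic, punctual categoricity has been studied one class at a time. Kalimullin, Melnikov and Ng \cite{KMN} found only degenerate examples among equivalence structures, linear orders, Boolean algebras and abelian $p$-groups, and they built a finitely generated example by diagonalization. Semigroups were constructed in \cite{Kal}. Graphs were treated in \cite{DHKMT} and binary relational structures in \cite{DGMNT}.

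\subsection{Contributions}

We characterize punctual categoricity for finitely generated structures (Contribution 1). We apply the characterization to arithmetic (Contribution 2) and to groups (Contribution 3). A separate argument settles the relational case (Contribution 4).

\subsubsection*{Contribution 1}
Let $\M$ be infinite and finitely generated, and name its generators by constants. A \emph{term presentation} of $\M$ is a punctual presentation in which a closed term $\underline m$ with value $m$ can be found primitive recursively from $m$. There is one whenever $\M$ has a punctual presentation (Lemma~\ref{lem:term}). The usual presentation of $(\N,0,\F)$ is an example, with the numerals as terms.

\begin{definition}
A sequence $(m_a)_{a\in\N}$ in a term presentation $\M$ is \emph{testable} if the relation $\M\models\varphi(m_a)$ is p.r.\ in $a$ and $\varphi$. Here $\varphi$ ranges over the atomic formulas with no variable other than $x$.
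\end{definition}

A testable sequence has a p.r.\ graph, because we may test $x=\underline m$. It need not have a p.r.\ bound.

\begin{theorem}\label{thm:criterion}
An infinite finitely generated structure, given by a term presentation, is punctually categorical if and only if every testable sequence in it is p.r. In particular, a finite set $\F\ni S$ of p.r.\ functions is a basis if and only if every testable sequence in $(\N,0,\F)$ is p.r.
\end{theorem}

The condition mentions neither copies nor isomorphisms, and it concerns one element at a time. The proof abstracts the mainland--island technique of \cite{KMN,BGKVW} and shows that the technique is complete: if a nonstandard copy exists, then it can be built from one witness at a time. The arithmetical complexity of the condition is optimal.

\begin{theorem}\label{thm:index}
The set of p.r.\ definitions of finite bases is $\Pi^0_3$-complete. This holds already for sets $\{S,R\}$, where $R$ is a binary relation.
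\end{theorem}

\subsubsection*{Contribution 2}
Both conjectures of \cite{BGKVW} hold in a stronger form. We put $0^0=1$.

\begin{theorem}\label{thm:skolem}
The set $\{S,\Pred,+,\times,x^y\}$ is not a basis. Hence no class of functions obtained from these operations and constants by substitution is a basis. In particular, Levitz's class is not.
\end{theorem}

\begin{theorem}\label{thm:E2}
There is a binary relation $R$ in $\mathcal E^2$ such that $\{S,R\}$ is a basis. In particular, $\mathcal E^2$ is a basis.
\end{theorem}

Theorem~\ref{thm:skolem} needs no normal forms. It uses only a bound on the number of zeros of an exponential term, an idea that goes back to Richardson's solution of the identity problem \cite{Rich}. Adding $x\bmod y$ to its operations gives a basis by \cite{BGKVW}. Theorem~\ref{thm:E2} rests on the idea behind Tennenbaum's theorem \cite{Ten}: a large element carries information about the halting problem.

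\subsubsection*{Contribution 3}
We consider groups in the language $(\cdot,{}^{-1},1)$. We know of no earlier example of an infinite finitely generated group that is punctually categorical. The next theorem, which has the form of the Boone--Higman theorem \cite{BH}, shows that such groups are as plentiful as they could be.

\begin{theorem}\label{thm:groups}
A finitely generated group $\Gamma$ embeds in an infinite, finitely generated, punctually categorical group if and only if the word problem of $\Gamma$ is p.r. In that case $\Gamma$ can be embedded as a retract.
\end{theorem}

No such group is linear over $\mathbb C$ (Proposition~\ref{prop:linear}).

\subsubsection*{Contribution 4}
A structure is \emph{automorphically trivial} if there is a finite set $F$ such that every permutation of the domain fixing $F$ pointwise is an automorphism.

\begin{theorem}\label{thm:relational}
A punctual relational structure is punctually categorical if and only if it is automorphically trivial.
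\end{theorem}

This was proved for graphs in \cite{DHKMT} and for binary languages in \cite{DGMNT}, where it is the reason why those classes are not universal for punctual computability. As far as we know, the case of arity three or more was open. Our proof is a counting game between two copies, and it does not depend on the arity.

\subsection*{Conclusions and Open Questions}
Theorems~\ref{thm:skolem} and~\ref{thm:E2} show that fast growth does not make a basis and that slow growth does not prevent one. What matters is whether the atomic type of an element betrays its size. Function symbols are essential for this, by Theorem~\ref{thm:relational}, and the operations of a group can be enough, by Theorem~\ref{thm:groups}.

Three questions remain. First, we do not know whether the ordering can be added in Theorem~\ref{thm:skolem}, since a bound on the number of zeros of a term does not locate the last one. Second, we have not treated the classes with iterated exponentiation that are mentioned in \cite{BGKVW}. Third, is there an infinite \emph{finitely presented} group that is punctually categorical?

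\section{Preliminaries}

Finite objects are identified with their codes, and $\langle\cdot,\cdot\rangle$ is a p.r.\ pairing bijection. We freely use three facts. A function with a p.r.\ graph and a p.r.\ bound is p.r. Every p.r.\ function is computable in p.r.\ time. The value of a term in a punctual structure is p.r.\ in the term and its argument.

Let $A_i$ be the branches of the Ackermann function. Each $A_i$ is p.r., and every unary p.r.\ function is bounded by some $A_i$. Moreover $A_i(n)\ge n$ is nondecreasing in both arguments, and the relation $A_i(n)=m$ is p.r.\ in $i,n,m$. The function $n\mapsto A_n(n)$ has no p.r.\ bound.

We number the Turing machines over a fixed alphabet by the binary codes of their programs. Let $K_s$ be the set of all $k$ such that machine $k$ halts on the empty input in fewer than $s$ steps, and let $K=\bigcup_sK_s$.

\begin{lemma}\label{lem:diagonal}
Let $Y(a,k)$ be a p.r.\ relation which implies $k\in K$. There are p.r.\ functions $\kappa$ and $t$ such that, for all $a$,
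\[
\kappa(a)\ge a,\qquad \kappa(a)\in K_{t(a)},\qquad \neg Y(a,\kappa(a)).
\]
In particular, if $(n_a)$ is a sequence for which the relation $k\in K_{n_a}$ is p.r.\ in $a$ and $k$, then $(n_a)$ has a p.r.\ bound.
\end{lemma}

\begin{proof}
By the recursion theorem with parameters, there is a p.r.\ function $\kappa$ such that machine $\kappa(a)$ computes its own index and evaluates $Y(a,\kappa(a))$. It then loops if the answer is true and halts otherwise. Padding gives $\kappa(a)\ge a$. The answer is obtained in time p.r.\ in $a$. It cannot be true, for then $\kappa(a)\in K$ although the machine loops. For the last statement, take $Y(a,k)$ to be $k\in K_{n_a}$. Then $n_a<t(a)$.
\end{proof}

The next lemma is well known; see \cite{BKMN}.

\begin{lemma}\label{lem:term}
Let $\M$ be infinite and finitely generated, with its generators named. If the set of closed atomic formulas true in $\M$ is p.r., then $\M$ has a term presentation. Every isomorphism from a term presentation onto a punctual presentation is p.r., whether or not it respects the added constants.
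\end{lemma}

\begin{proof}
List the closed terms by increasing height, and delete each term whose value has appeared before. Every height leaves at least one term, since otherwise the finitely many values obtained so far would be closed under the operations. So the $m$th remaining term $\underline m$ has height at most $m$ and is found by a bounded search. So is the index of the value of $f(\underline{m_1},\dots,\underline{m_r})$. Transferring the structure to the indices gives a term presentation. An isomorphism sends $m$ to the value of $\underline m$ at the images of the generators, so it is p.r.
\end{proof}

\section{Necessary and Sufficient Condition for Punctual Categoricity}

\subsection{The Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that every testable sequence in $\M$ is p.r. Let $\theta$ be an isomorphism from a punctual presentation $\A$ onto $\M$, and interpret the added constants in $\A$ by their preimages. Then $\theta^{-1}$ is p.r.\ by Lemma~\ref{lem:term}. The sequence $(\theta(a))_a$ is testable, because $\M\models\varphi(\theta(a))$ is equivalent to $\A\models\varphi(a)$. Hence $\theta$ is p.r.\ as well, and $\M$ is punctually categorical.

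Conversely, suppose that $\M$ is punctually categorical, and let $(m_a)$ be testable. We build a presentation in which each $m_a$ receives a name long before its identity is known.

\smallskip\noindent\emph{Construction.}
At the beginning of stage $s$ we have an index $a=a(s)$ and a list of terms $t_0(x),\dots,t_{n-1}(x)$ whose values at $m_a$ are pairwise distinct. The number $i$ is the \emph{name} of the element $t_i(m_a)$. Initially $a(0)=0$ and the list is empty. Stage $s$ has two steps.
\begin{enumerate}
\item The \emph{candidates} are $x$, $\underline s$ and all terms $f(t_{i_1},\dots,t_{i_r})$, where $f$ is a function symbol and $i_1,\dots,i_r<n$. Go through them in order. Append a candidate if its value at $m_a$ differs from the values of all terms then on the list.
\item If $m_a=m$ for some $m\le s$, replace $x$ by $\underline m$ throughout the list and put $a(s+1)=a+1$. Otherwise put $a(s+1)=a$.
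\end{enumerate}

\noindent\emph{Verification.}
Every decision is an atomic question about $m_a$, so the state after stage $s$ is p.r.\ in $s$. The replacement in (2) produces closed terms with the same values. Thus the name $i$ always denotes the same element $\theta(i)$, and $\theta$ is injective. The elements $0,\dots,s$ have names by the end of stage $s$. Hence $\theta$ is a bijection of $\N$, and the length $\ell(s)$ of the list after stage $s$ exceeds $s$.

Let $\A$ be the pullback of $\M$ along $\theta$. If $i_1,\dots,i_r\le s$, then $f(\theta(i_1),\dots,\theta(i_r))$ has a name by the end of stage $s+1$, and we find this name by testing equations. A relation between $i_1,\dots,i_r$ is decided by one more atomic test. So $\A$ is punctual.

Choose a punctual isomorphism $\eta\colon\A\to\M$. The automorphism $\theta\circ\eta^{-1}$ is p.r.\ by Lemma~\ref{lem:term}, and therefore so is $\theta$. Put $g(s)=\max_{i<\ell(s)}\theta(i)$. This function is p.r.\ and nondecreasing, and $g(s)\ge s$. Let $s_a$ be the first stage with index $a$. Since $x$ is a candidate at that stage, $m_a\le g(s_a)$. The index increases at stage $\max(s_a,m_a)$, so
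\[
s_0=0,\qquad s_{a+1}\le g(s_a)+1 .
\]
Iterating $g+1$ gives a p.r.\ bound for $s_a$, and hence for $m_a$. (A similar recursion on stages is used in \cite{BKN}.) Since the graph of $(m_a)$ is p.r., the sequence is p.r.
\end{proof}

\subsection{Two Sources of Testable Sequences}

In both lemmas $\M$ is a term presentation.

\begin{lemma}\label{lem:converge}
Let $X$ be an infinite p.r.\ set, and let $b,p$ be p.r.\ functions. Suppose that every atomic $\varphi$ has truth value $p(\varphi)$ at all $m\in X$ with $m\ge b(\varphi)$. Then $\M$ is not punctually categorical.
\end{lemma}

\begin{proof}
Let $m_a$ be the least element of $X$ that is at least $A_a(a)$. This sequence has a p.r.\ graph but is not p.r. To test $\varphi(m_a)$, search for $m_a$ below $b(\varphi)$. If it is found, evaluate $\varphi$ at it. Otherwise return $p(\varphi)$. So the sequence is testable, and Theorem~\ref{thm:criterion} applies.
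\end{proof}

\begin{lemma}\label{lem:count}
Let $u$ be a p.r.\ injection and $N$ a p.r.\ function. Suppose that every atomic $\varphi$ has the same truth value at $u(j)$ for all but at most $N(\varphi)$ numbers $j$. Then $\M$ is not punctually categorical.
\end{lemma}

\begin{proof}
The usual truth value $p(\varphi)$ is found by a majority vote over $j\le2N(\varphi)$. List the atomic formulas as $\varphi_0,\varphi_1,\dots$, and put $r(-1)=0$. Consider the numbers $u(j)$ with
\[
j\le r(k-1)+1+\textstyle\sum_{i\le k}N(\varphi_i).
\]
At least one of them exceeds $r(k-1)$ and gives each of $\varphi_0,\dots,\varphi_k$ its usual value. Let $r(k)$ be the least such number. Then $r$ is p.r.\ and strictly increasing. Apply Lemma~\ref{lem:converge} with $X=\{r(k):k\in\N\}$ and $b(\varphi_k)=r(k)$.
\end{proof}

\section{Examples of Bases and Non-Bases}

\subsection{Exponentiation}

We use the one-variable case of Khovanskii's bound.

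\begin{fact}[\cite{Kh}; see {\cite[Theorem 3.1]{GV}}]\label{fact:Kh}
Let $f_1,\dots,f_r$ be analytic on an open half-line $I$. Suppose that $f_i'=P_i(x,f_1,\dots,f_i)$ for real polynomials $P_i$ of degree at most $p$. If $Q$ is a real polynomial of degree at most $q$, then $F=Q(x,f_1,\dots,f_r)$ has at most $2^{r(r-1)/2}q(p+q)^r$ simple zeros in $I$. Here $p,q\ge1$.
\end{fact}

Suppose that $F$ is not identically zero and has $n$ distinct zeros. For a suitable small $\varepsilon>0$, the function $F^2-\varepsilon$ has a simple zero between any two consecutive ones. Therefore
\begin{equation}\label{eq:zeros}
n\le 1+2^{r(r-1)/2}\,2q\,(p+2q)^r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:skolem}]
We verify Lemma~\ref{lem:count} with $u(j)=j$. Consider an equation $s(x)=t(x)$ with $d$ occurrences of $\Pred$, and let $I=(d+2,\infty)$. To each subterm we assign a real expression that agrees with it at the integers in $I$. If the subterm has $j$ occurrences of $\Pred$, its expression will be either a natural number or an analytic function that is at least $x-j$ on $I$, and so greater than $2$.

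We proceed by induction. Operations on constants are evaluated. For a nonconstant $v$ we replace $S(v)$ by $v+1$ and $\Pred(v)$ by $v-1$, and we use the rules
\[
0+v=v+0=v,\qquad 0\cdot v=v\cdot0=0^v=0,\qquad 1^v=v^0=1 .
\]
In each remaining sum, product or power, both arguments are at least $1$, and the base of a power is at least $2$. The result is then at least as large as both arguments, which completes the induction.

For each power $v^w$ in the resulting expressions, from the inside out, append $1/v$, $\log v$ and $v^w$ to a list of functions. Every subexpression, and also its derivative, is a polynomial in $x$ and the functions listed for the powers occurring in it. Since
\[
(1/v)'=-v'(1/v)^2,\qquad(\log v)'=v'(1/v),\qquad(v^w)'=v^w\bigl(w'\log v+wv'(1/v)\bigr),
\]
the list satisfies the hypothesis of Fact~\ref{fact:Kh}. Let $F$ be the difference of the expressions for $s$ and $t$. Suitable parameters $r,p,q$ for $F$ are computed primitive recursively from the equation.

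If $F$ vanishes identically, the equation fails for at most $d+3$ natural numbers. Otherwise it holds for at most $d+3+n$ of them, where $n$ is bounded by \eqref{eq:zeros}. So Lemma~\ref{lem:count} gives a punctually nonstandard copy on which the five operations are p.r. All functions obtained from them and constants by substitution are p.r.\ on the same copy.
\end{proof}

\subsection{The Second Grzegorczyk Class}

Put $\lg x=\lfloor\log_2x\rfloor$ and $\lg0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:E2}]
Let $R(x,k)$ hold if $k\in K_{\lg x}$. Direct simulation decides $R$ in space linear in the binary lengths of $x$ and $k$, so $R$ belongs to $\mathcal E^2$ by Ritchie's theorem \cite{Ritchie}. If $(m_a)$ is testable in $(\N,0,S,R)$, then the relation $k\in K_{\lg m_a}$ is p.r.\ in $a$ and $k$. By Lemma~\ref{lem:diagonal}, $(m_a)$ has a p.r.\ bound, so it is p.r. Now apply Theorem~\ref{thm:criterion}.
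\end{proof}

\subsection{The Index Set}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
A p.r.\ relation $P(a,\varphi)$ gives the atomic types of a sequence exactly when, for every $a$, some $m$ satisfies $P(a,x=\underline m)$, and $P(a,\cdot)$ is the atomic type of each such $m$. This is a $\Pi^0_2$ condition. The sequence is p.r.\ exactly when some p.r.\ function $g$ satisfies $P(a,x=\underline{g(a)})$ for all $a$. This is a $\Sigma^0_2$ condition. By Theorem~\ref{thm:criterion}, being a basis is $\Pi^0_3$.

Now let $C$ be a $\Pi^0_3$ set. There is a p.r.\ relation $Q$ such that $e\in C$ if and only if $\{s:Q(e,i,s)\}$ is finite for every $i$. Fix $e$, and say that $n$ \emph{has level $i$} if $n=\langle i,s\rangle$ and $Q(e,i,s)$. Writing $n=\lg x$, let $R_e(x,k)$ hold if
\[
k<n,\qquad k\in K_n,\qquad\text{and, if $n$ has level $i$, also } k\in K_{A_i(k)} .
\]
Since $\min(n,A_i(k))$ is p.r., a p.r.\ definition of $R_e$ can be computed from $e$.

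Suppose that $e\in C$, and let $(m_a)$ be testable. Apply Lemma~\ref{lem:diagonal} to the relation $R_e(m_a,k)$, and choose $i_0$ such that $A_{i_0}$ bounds $t$. Then $\kappa(a)\in K_{A_i(\kappa(a))}$ for all $i\ge i_0$. As $R_e(m_a,\kappa(a))$ fails, either $\lg m_a\le\max(\kappa(a),t(a))$ or $\lg m_a$ has a level below $i_0$. Only finitely many numbers have such a level. So $(m_a)$ has a p.r.\ bound, and $\{S,R_e\}$ is a basis.

Suppose that $e\notin C$. Fix $i$ such that $X=\{2^n:n\text{ has level }i\}$ is infinite. Let $\varphi$ be an atomic formula whose terms have the form $x+j$ or $j$, with $j\le J$. Consider $x=2^n\in X$ with $n>A_i(J)$, and let $j,k\le J$. Then $R_e(x+j,k)$ holds exactly when $k\in K_{A_i(k)}$. The formulas $R_e(k,x+j)$, $R_e(x+k,x+j)$ and $x+j=k$ are false. The truth values of all other atomic formulas do not depend on $x$. Since $A_i$ is p.r., Lemma~\ref{lem:converge} shows that $\{S,R_e\}$ is not a basis.
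\end{proof}

\section{Punctually Categorical Groups}

A finitely generated subgroup of a punctual group has a p.r.\ word problem. This gives one direction of Theorem~\ref{thm:groups}. For the other, fix a finitely generated group $\Gamma$ with a p.r.\ word problem.

We build a semidirect product $G=M\rtimes H$. The type of an element of $M$ will reveal its size through the halting problem. An element of $H$ will be recoverable from its action on one vector of $M$. The recovery is a Euclidean algorithm, modeled on Nagao's analysis of $GL_2(k[x])$ \cite{Nagao}.

\subsection{Construction}

Let $W$ be the free product of $\Gamma$ with the free monoid on two letters $\alpha,\beta$. Its elements are uniquely written as words
\[
\gamma_n\sigma_n\cdots\gamma_1\sigma_1\gamma_0,\qquad\gamma_i\in\Gamma,\quad\sigma_i\in\{\alpha,\beta\}.
\]
Such a word has \emph{degree} $n$ and \emph{head} $\gamma_n$. Its \emph{size} is $n$ plus the sum of the lengths of the $\gamma_i$ with respect to a fixed finite generating set. Degree, head and size are p.r.

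Let $V$ be the vector space over $\mathbb F_2$ with basis $W$. The degree $\deg v$ and the size $\|v\|$ of a vector are the maxima over the words occurring in it, with $\deg0=-\infty$ and $\|0\|=0$. The group $\Gamma$ and the letters $\alpha,\beta$ act on $V$ by left multiplication.

Define a linear map $\tau$ as follows. It fixes each word of the form $\alpha^k\beta y$, where $y\in W$ and $k\in K_{\|y\|}$, and it sends all other words to $0$. The map $\lambda_k=\tau\alpha^k\beta$ sends a word $y$ to $\alpha^k\beta y$ if $k\in K_{\|y\|}$, and to $0$ otherwise. Hence, for all $v\in V$,
\begin{equation}\label{eq:lambda}
\lambda_kv\ne0\iff k\in K_{\|v\|}.
\end{equation}

Let $U_0$ be the three-dimensional space of operators spanned by $\alpha$, $\beta$ and $\alpha^2+\tau$. Let $U$ be the additive group of finite formal sums
\[
\rho=\sum_{\gamma\in\Gamma}\gamma\rho_\gamma\gamma^{-1},\qquad\rho_\gamma\in U_0 .
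\]
Each $\rho$ acts on $V$ in the obvious way. Its \emph{support} is $\{\gamma:\rho_\gamma\neq0\}$.

\begin{lemma}\label{lem:head}
Let $w\in V$ be nonzero, and let $\gamma$ be in the support of $\rho\in U$. Then $\rho w$ contains a word with head $\gamma$ and degree greater than $\deg w$.
\end{lemma}

\begin{proof}
Let $n=\deg w$. The map $\tau$ does not raise degrees. So, for each $\delta\in\Gamma$, all words of degree greater than $n$ in $\delta\rho_\delta\delta^{-1}w$ have head $\delta$, and different summands cannot cancel there. It remains to show that $\rho_\gamma\gamma^{-1}w$ has degree greater than $n$. If $\rho_\gamma$ involves $\alpha^2+\tau$, the degree is $n+2$. Otherwise $\rho_\gamma$ is $\alpha$, $\beta$ or $\alpha+\beta$, and the degree is $n+1$.
\end{proof}

Write $u_\rho$ for the element $\rho$ of $U$ in multiplicative notation. Let $\ell$ generate a group of order two, and put
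\[
H=(U*\langle\ell\rangle)\rtimes\Gamma,
\]
where $\Gamma$ acts on $U$ by conjugation and fixes $\ell$. This group acts on $M=V\oplus V$ by
\[
u_\rho(v,w)=(v+\rho w,\,w),\qquad\ell(v,w)=(v,\,v+w),\qquad\gamma(v,w)=(\gamma v,\gamma w).
\]
Put $G=M\rtimes H$. Clearly $G$ is infinite and $\Gamma$ is a retract of it.

\subsection{Verification}

For an operator $\rho$ on $V$, let $\widehat\rho$ be the operator $(v,w)\mapsto(0,\rho w)$ on $M$. We have
\[
(u_\rho+1)(v,w)=(\rho w,0),\qquad(\ell+1)(v,w)=(0,v),
\]
so $\widehat\rho=(\ell+1)(u_\rho+1)$ for $\rho\in U$. Thus $\widehat\alpha$, $\widehat\beta$ and $\widehat\tau=\widehat{\alpha^2+\tau}+\widehat\alpha^{\,2}$ are sums of elements of $H$. So is $\widehat\lambda_k=\widehat\tau\,\widehat\alpha^{\,k}\widehat\beta$, by an expression that is p.r.\ in $k$. A sum $h_1+\dots+h_r$ is applied to $x\in M$ by the group term $\prod_ih_ixh_i^{-1}$.

The group $H$ is generated by $\Gamma$, $\ell$ and three elements $u_\rho$. For $y\in W$, the vector $(0,y)$ is obtained from $(0,1)$ by applying $\widehat\alpha$, $\widehat\beta$ and elements of $\Gamma$. Moreover $(\gamma,0)=\gamma(1,0)$ and $(\gamma\sigma y,0)=\gamma(u_\sigma+1)(0,y)$ for $\sigma\in\{\alpha,\beta\}$. So $G$ is finitely generated.

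Each element of $G$ has a unique normal form $m\,r\,\gamma$, where $m\in M$, $r$ is a reduced word in $U*\langle\ell\rangle$, and $\gamma\in\Gamma$. Multiplication and inversion of normal forms are p.r., and the formulas above convert a normal form into a word in the generators. By Lemma~\ref{lem:term}, $G$ has a term presentation. We can pass between it and the normal forms primitive recursively.

\begin{lemma}\label{lem:module}
Every testable sequence of $G$ that lies in $M$ is p.r.
\end{lemma}

\begin{proof}
Let the sequence be $m_a=(v_a,w_a)$, and put $n_a=\max(\|v_a\|,\|w_a\|)$. By \eqref{eq:lambda}, $k\in K_{n_a}$ if and only if one of
\[
\widehat\lambda_km_a=(0,\lambda_kw_a),\qquad\widehat\lambda_k(\ell+1)m_a=(0,\lambda_kv_a)
\]
is nonzero. These are two atomic questions about $m_a$, and they are p.r.\ in $k$. By Lemma~\ref{lem:diagonal}, $(n_a)$ has a p.r.\ bound. The vectors of bounded size can be listed primitive recursively, so $(m_a)$ has a p.r.\ bound too.
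\end{proof}

\begin{lemma}\label{lem:euclid}
Let $m_*=(1,\alpha)\in M$. An element $h\in H$ can be computed primitive recursively from the vector $h(m_*)$.
\end{lemma}

\begin{proof}
Write $h=r\gamma$, and apply the letters of $r$ to $\gamma(m_*)=(\gamma,\gamma\alpha)$ from right to left. Denote the current vector by $(v,w)$. Until the first letter $u_\rho$ is applied, it equals $(\gamma,\gamma\alpha)$ or $(\gamma,\gamma+\gamma\alpha)$, so $\deg v<\deg w$.

Suppose that $\deg v\le\deg w$ and $w\ne0$. By Lemma~\ref{lem:head}, a letter $u_\rho$ with $\rho\neq0$ makes $\deg v>\deg w$. A subsequent $\ell$ makes the two degrees equal without changing their maximum. By induction, each letter $u_\rho$ raises the maximal degree. So the length of $r$ is at most twice the maximal degree of $h(m_*)$, plus one.

We can now undo $r$ one letter at a time. There are three cases for $(v,w)=h(m_*)$.
\begin{enumerate}
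\item If $\deg v<\deg w$, then $\gamma=v$. Here $r=1$ if $w=\gamma\alpha$, and $r=\ell$ otherwise.
\item If $\deg v=\deg w$, then the leftmost letter of $r$ is $\ell$. We remove it by applying $\ell$.
\item If $\deg v>\deg w$, then the leftmost letter is some $u_\rho$ with $\deg(v+\rho w)\le\deg w$. By Lemma~\ref{lem:head}, at most one $\rho\in U$ satisfies this inequality, and its support consists of heads of words of $v$. We find $\rho$ by a bounded search and remove the letter by applying $u_\rho$.
\end{enumerate}
This is a bounded iteration of a p.r.\ step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Let $g_a=m_ah_a$ be a testable sequence, where $m_a\in M$ and $h_a\in H$. Substituting it into a p.r.\ sequence of terms gives a testable sequence again. In particular, $g_am_*g_a^{-1}=h_a(m_*)$ is testable. It lies in $M$, so it is p.r.\ by Lemma~\ref{lem:module}. By Lemma~\ref{lem:euclid}, $(h_a)$ is p.r. Hence $m_a=g_ah_a^{-1}$ is testable, and it is p.r.\ by Lemma~\ref{lem:module}. Thus $(g_a)$ is p.r., and $G$ is punctually categorical by Theorem~\ref{thm:criterion}.
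\end{proof}

\subsection{Linear Groups}

\begin{proposition}\label{prop:linear}
No infinite finitely generated subgroup of $GL_n(\mathbb C)$ is punctually categorical.
\end{proposition}

\begin{proof}
We may assume that the group has a term presentation. By Schur's theorem on periodic linear groups, it contains an element $g$ of infinite order. After replacing $g$ by a power, we may assume that its eigenvalues generate a torsion-free group.

Consider an equation $v(x)=1$ with $d$ occurrences of $x^{\pm1}$. Each entry of the matrix $v(g^j)-1$ has the form $\sum_iP_i(j)\mu_i^j$. There are at most $(2n)^d+1$ summands, the polynomials $P_i$ have degree at most $dn$, and no ratio of distinct $\mu_i$ is a root of unity. By Schmidt's theorem \cite{Schmidt}, such a sum either vanishes identically or has at most $\exp\exp\exp(3t\log t)$ integer zeros, where $t=\sum_i(1+\deg P_i)$. Apply Lemma~\ref{lem:count} with $u(j)=g^j$.
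\end{proof}

\section{Relational Structures}

One direction of Theorem~\ref{thm:relational} is immediate. Suppose that the finite set $F$ witnesses automorphic triviality, and take any isomorphism between two punctual presentations. The bijection that agrees with it on $F$ and is increasing outside $F$ is a punctual isomorphism.

For the rest of the section, $\A$ is a punctual relational structure that is not automorphically trivial. We build two presentations that are not punctually isomorphic. The idea is to keep two corresponding definable sets at different sizes. A punctual isomorphism would force the sizes to agree whenever one of the sets stays constant for a long time.

\subsection{Tests with Long Runs}

A \emph{test} is an atomic formula $\varphi(x,\bar b)$ with parameters from $\A$. It \emph{separates} $c$ and $c'$ if neither of them occurs in $\bar b$ and exactly one of them satisfies the test.

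\begin{lemma}\label{lem:runs}
There are a p.r.\ sequence $d_0<d_1<\cdots$, with range $D$, and a p.r.\ set $\Phi$ of tests such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every finite set $F$, some test in $\Phi$ separates two elements outside $F\cup D$;
\item for every test in $\Phi$ and every p.r.\ function $L$, there is $j$ such that the test is constant on $\{d_i:j\le i\le L(j)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some test takes both values on every interval $[j,L(j)]$, for some p.r.\ function $L$. The set defined by this test is coinfinite and has a p.r.\ increasing enumeration. Let $D$ consist of every second element of that set, and let $\Phi$ consist of this test alone. Then (a) and (b) hold.

Otherwise let $\Phi$ be the set of all tests, and let $d_i=3i+k$, where $k<3$ is to be chosen. Given a test and $L$, the test is constant on some interval $[j,3L(j)+2]$. So (b) holds for each $k$.

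Suppose that (a) fails for all three values of $k$, and let $F$ be the union of three finite sets witnessing this. Any two numbers lie outside a common residue class modulo $3$. So no test separates two elements outside $F$. Hence the truth value of an atomic fact does not change if an element outside $F$ is replaced throughout by another element outside $F$ that does not occur in the fact. A permutation fixing $F$ pointwise acts on any given fact as a sequence of such replacements: first move the elements outside $F$ to fresh ones, and then to their images. So $\A$ is automorphically trivial, a contradiction.
\end{proof}

\subsection{Two Presentations}

\begin{proof}[Proof of Theorem~\ref{thm:relational}]
Fix $D$ and $\Phi$ as in Lemma~\ref{lem:runs}. We build p.r.\ bijections $\pi_1,\pi_2\colon\N\to\N$, and we let $\B_i$ be the pullback of $\A$ along $\pi_i$. At each stage $\pi_1$ and $\pi_2$ are injective finite sequences of the same length, and both are properly extended. For the $e$th pair $(f,g)$ of unary p.r.\ functions we meet the requirement
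\[
\mathcal R_e:\quad f\text{ is not an isomorphism from $\B_1$ onto $\B_2$ with inverse }g .
\]

\noindent\emph{Construction.}
The requirements are handled one at a time. At stage $s$ we run $f$ and $g$ for $s$ steps on the arguments up to $s$, and we look for a \emph{failure}. This is a number $n$ with $g(f(n))\ne n$ or $f(g(n))\ne n$, or a tuple in the current $\B_1$ whose $f$-image lies in the current $\B_2$ and has a different atomic type. A failure satisfies $\mathcal R_e$ forever. When one appears, we append to each $\pi_i$ the least number that it has not used, and we pass to $\mathcal R_{e+1}$. Until then we follow the strategy below.

\smallskip\noindent\emph{Strategy for $\mathcal R_e$.}
A \emph{plain move} appends to $\pi_1$ its least unused element of $D$, and to $\pi_2$ its least unused number.
\begin{enumerate}
\item Make plain moves until a search, bounded by the stage, finds a test $\varphi(x,\bar b)\in\Phi$ that separates two elements $c,c'\notin D$ not used by $\pi_1$. This happens by (a), because plain moves add only elements of $D$ to $\pi_1$.

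\item Append the unused entries of $\bar b$ to $\pi_1$, and equally many unused numbers to $\pi_2$. Make plain moves until $\bar b'=\pi_2(f(\pi_1^{-1}(\bar b)))$ has been computed. Put
\[
P_1=\{i:\A\models\varphi(\pi_1(i),\bar b)\},\qquad P_2=\{i:\A\models\varphi(\pi_2(i),\bar b')\},
\]
and let $\Delta(n)=|P_1\cap[0,n)|-|P_2\cap[0,n)|$.

\item Append an unused number to $\pi_2$, and append $c$ or $c'$ to $\pi_1$. The two choices give different values of $\Delta$ at the new length. Take one for which this value is nonzero. Then fix $q$ such that $d_q$ exceeds all numbers used by $\pi_1$.

\item Play rounds $j=0,1,2,\dots$, one per stage. In round $j$ the candidates for $\pi_1$ are $d_{q+2j}$ and $d_{q+2j+1}$, colored by the truth value of $\varphi(x,\bar b)$. The candidates for $\pi_2$ are its two least unused numbers, colored by $\varphi(x,\bar b')$.

If a candidate for $\pi_1$ and a candidate for $\pi_2$ have the same color, append these two. This leaves $\Delta$ unchanged. Otherwise both candidates for $\pi_1$ have one color and both candidates for $\pi_2$ have the other. Appending one pair then changes $\Delta$ by some $\varepsilon=\pm1$, and appending both pairs changes it by $2\varepsilon$. Choose an option that leaves $\Delta$ nonzero.
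\end{enumerate}

\noindent\emph{Verification.}
Suppose that no failure ever appears for $\mathcal R_e$. Then Step (4) goes on forever, and $\pi_1,\pi_2$ are total injections. The map $f$ is an isomorphism between the two pullbacks, with inverse $g$, and $f(P_1)=P_2$. Let $n_j$ be the common length of the sequences before round $j$. Then
\[
j\le n_j\le n_0+2j\qquad\text{and}\qquad\Delta(n_j)\ne0\quad\text{for all }j .
\]
Choose a nondecreasing p.r.\ function $h$ such that $h(n)\ge n$ and $f(i),g(i)<h(n)$ for all $i<n$. Put
\[
J(j)=h\bigl(n_0+2h(n_0+2j)\bigr).
\]
Apply (b) with $L(j)=q+2J(j)+1$. It gives $j$ such that all candidates for $\pi_1$ in rounds $j,\dots,J(j)$ have the same color. Let $N=n_{h(n_j)}$. Then
\[
n_j\le h(n_j)\le N\le h(N)\le J(j)\le n_{J(j)} .
\]
So one of $P_1$ and $\N\setminus P_1$ is disjoint from $[n_j,h(N))$. Call it $Z_1$, and let $Z_2=f(Z_1)$, which is $P_2$ or $\N\setminus P_2$ accordingly. The injections $f$ and $g$ show that
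\[
|Z_1\cap[0,n_j)|\ \le\ |Z_2\cap[0,N)|\ \le\ |Z_1\cap[0,h(N))| .
\]
Both outer terms equal $|Z_1\cap[0,N)|$. Hence $\Delta(N)=0$. This is impossible, since $N$ is the length before a round.

Thus every requirement is met after finitely many stages. Each $\pi_i$ therefore receives its least unused number infinitely often, so it is a bijection and $\B_i\cong\A$. Every stage is a bounded computation that extends both sequences, so $\pi_1$ and $\pi_2$ are p.r. Hence $\B_1$ and $\B_2$ are punctual presentations of $\A$ that are not punctually isomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDKM} N.~Bazhenov, R.~Downey, I.~Kalimullin, A.~Melnikov, \emph{Foundations of online structure theory}, Bull. Symb. Log. 25 (2019), 141--181.

\bibitem{BGKVW} N.~Bazhenov, I.~Georgiev, D.~Kaloci\'nski, S.~Vatev, M.~Wroc{\l}awski, \emph{Punctually standard and nonstandard models of natural numbers}, arXiv:2603.10589 (2026).

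\bibitem{BKMN} N.~Bazhenov, I.~Kalimullin, A.~Melnikov, K.~M.~Ng, \emph{Online presentations of finitely generated structures}, Theoret. Comput. Sci. 844 (2020), 195--216.

\bibitem{BKN} N.~Bazhenov, H.~T.~Koh, K.~M.~Ng, \emph{Primitive recursive categoricity spectra of functional structures}, arXiv:2603.08010 (2026).

\bibitem{BH} W.~W.~Boone, G.~Higman, \emph{An algebraic characterization of groups with soluble word problem}, J. Austral. Math. Soc. 18 (1974), 41--53.

\bibitem{DGMNT} R.~Downey, N.~Greenberg, A.~Melnikov, K.~M.~Ng, D.~Turetsky, \emph{Punctual categoricity and universality}, J. Symb. Log. 85 (2020), 1427--1466.

\bibitem{DHKMT} R.~Downey, M.~Harrison-Trainor, I.~Kalimullin, A.~Melnikov, D.~Turetsky, \emph{Graphs are not universal for online computability}, J. Comput. System Sci. 112 (2020), 1--12.

\bibitem{GV} A.~Gabrielov, N.~Vorobjov, \emph{Complexity of computations with Pfaffian and Noetherian functions}, in: Normal Forms, Bifurcations and Finiteness Problems in Differential Equations, Kluwer, 2004, 211--250.

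\bibitem{Kal} I.~Sh.~Kalimullin, \emph{Constructing punctually categorical semigroups}, Algebra and Logic 59 (2020), 408--411.

\bibitem{KMN} I.~Kalimullin, A.~Melnikov, K.~M.~Ng, \emph{Algebraic structures computable without delay}, Theoret. Comput. Sci. 674 (2017), 73--98.

\bibitem{Kh} A.~G.~Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{Nagao} H.~Nagao, \emph{On $GL(2,K[x])$}, J. Inst. Polytech. Osaka City Univ. Ser. A 10 (1959), 117--121.

\bibitem{Rich} D.~Richardson, \emph{Solution of the identity problem for integral exponential functions}, Z. Math. Logik Grundlagen Math. 15 (1969), 333--340.

\bibitem{Ritchie} R.~W.~Ritchie, \emph{Classes of predictably computable functions}, Trans. Amer. Math. Soc. 106 (1963), 139--173.

\bibitem{Schmidt} W.~M.~Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. 182 (1999), 243--282.

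\bibitem{Ten} S.~Tennenbaum, \emph{Non-archimedean models for arithmetic}, Notices Amer. Math. Soc. 6 (1959), 270.

\end{thebibliography}

\end{document}
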